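\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Xtt}{\mathtt{X}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nfat}{\mathbf{n}}
\newcommand{\qfat}{\mathbf{q}}
\newcommand{\dd}{\mathrm{d}}
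\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\br}[1]{\{#1\}}

\title[Poisson pencils on MQV by a change of variables]{Poisson Pencils on Multiplicative Quiver Varieties\\ by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fairon showed that Van den Bergh's quasi-Poisson structure on the representations of a double quiver is the center of a pencil of non-degenerate Hamiltonian quasi-Poisson structures, and he found the corresponding $2$-forms.
In this note, we prove that theorem by a single substitution.
Multiplying the matrices of the representation by powers of the determinants $\det(\Id+\Xtt_a\Xtt_{a^\ast})$ turns the original bivector and $2$-form into any prescribed member of the pencil, so that no axiom has to be checked.
It follows that parameters which differ by integers give isomorphic structures.
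We also recover the application to the spin Ruijsenaars-Schneider phase space, where we determine the exact order of the pencil.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Geometric perspective}

Let $Q$ be a finite quiver with vertex set $I$, and let $\nfat\in\Z_{\geq0}^I$ be a dimension vector.
A representation of the double $\Qb$ assigns a matrix $\Xtt_a$ to each arrow $a\in\Qb$ (conventions are in \S\,\ref{ss:Not}).
Put $g_a:=\Id+\Xtt_a\Xtt_{a^\ast}$, and let $M=M^\circ_{\Qb}(\nfat)$ be the variety of representations at which every $g_a$ is invertible.
After ordering the arrows, we get a map
\begin{equation}\label{Eq:Phi}
\Phi:M\to G:=\prod_{s\in I}\Gl_{n_s}(\CC),\qquad \Phi:=\prod_{a\in\Qb}g_a^{\epsilon(a)}.
\end{equation}
The multiplicative quiver varieties of Crawley-Boevey and Shaw \cite{CBShaw} are quotients of its central level sets.
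They owe their Poisson structure to a quasi-Poisson bivector $P$ on $M$, due to Van den Bergh \cite{VdB1}.
Their symplectic form comes from a quasi-Hamiltonian $2$-form $\omega$, due to Van den Bergh and to Yamakawa \cite{VdB2,Ya}.

Building on his work with Feh\'er \cite{FF}, Fairon \cite{F} discovered that the pair $(P,\omega)$ moves in a linear family.
For $a\in\Qb$, set
\[
\Delta_a:=\det g_a,\qquad \Acal_a:=\tr(\Xtt_{a^\ast}\partial_{a^\ast}-\Xtt_a\partial_a),
\]
so that the vector field $\Acal_a$ rescales $\Xtt_a$ and $\Xtt_{a^\ast}$ in opposite directions.
Given complex numbers $z=(z_{ab})$ indexed by the pairs $a<b$ of arrows of $Q$, define on $M$ the algebraic tensors
\begin{equation}\label{Eq:psi}
\psi_z:=\sum_{a<b}z_{ab}\,\Acal_a\wedge\Acal_b,\qquad
\varpi_z:=\sum_{a<b}z_{ab}\,\dd\log\Delta_a\wedge\dd\log\Delta_b .
\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{F}, which reads as follows.

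\begin{thmA}[Fairon]\label{Thm:1}
Let $r_Q:=\frac12|Q|(|Q|-1)$.
\begin{enumerate}
\item The bivectors $P+\psi_z$, $z\in\CC^{r_Q}$, form a Hamiltonian quasi-Poisson pencil on $M$, centered at $P$, with moment map $\Phi$.
\item Every $P+\psi_z$ is non-degenerate, and its quasi-Hamiltonian $2$-form is $\omega+\varpi_z$.
\item The order of the pencil is at most $r_Q$, with equality if $n_s\geq1$ for all $s\in I$.
\item The bivectors $z_0P+\psi_z$, $z_0\in\CC$, induce a Poisson pencil on each multiplicative quiver variety $\Mcal_{\Qb,\qfat,\theta}$.
\end{enumerate}
\end{thmA}

The proof in \cite[\S3.1--3.2]{F} begins by undoing the fusions from which $M$ is built.
It then verifies the quasi-Poisson axioms for $P+\psi_z$, two of the quasi-Hamiltonian axioms for $\omega+\varpi_z$, and the relation that links the two tensors.
Non-degeneracy is deduced from that relation, and the fusions are performed again.
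We replace all these steps by the observation that the substitution
\begin{equation}\label{Eq:Sub}
\Xtt_a\longmapsto \Big(\prod_{b>a}\Delta_b^{\,z_{ab}}\Big)\Xtt_a,\qquad
\Xtt_{a^\ast}\longmapsto \Big(\prod_{b>a}\Delta_b^{-z_{ab}}\Big)\Xtt_{a^\ast}\qquad(a,b\in Q)
\end{equation}
is equivariant, fixes $\Phi$, and pulls $(P,\omega)$ back to $(P+\psi_z,\omega+\varpi_z)$.
Each member of the pencil is thus the original structure written in other coordinates, and it inherits all the axioms at once.
As in \cite{F}, the starting point is the known case $z=0$.
Beyond it, parts (1) and (2) need only the chain rule and the derivative of $\log\det$.
The substitution also shows that, up to algebraic isomorphism, $P+\psi_z$ depends only on $z$ modulo integers (Corollary~\ref{Cor:Z}).

Moving a point by a group element that depends on its moment map is an old idea.
Its simplest instance is the Bopp shift $x_i\mapsto x_i+\sum_jz_{ij}p_j$ of canonical coordinates; see Zakrzewski \cite{Za} for the use of moment maps with abelian $r$-matrices on cotangent bundles.
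The closest antecedents of \eqref{Eq:Sub} are the twist automorphism of Alekseev, Malkin and Meinrenken, and their isomorphism between the two orders of fusion \cite[Theorems~4.5 and~6.2]{AMM}.
To our knowledge, this idea has not been applied to the pencil before.

\subsection*{Mathematical physics perspective}

The trigonometric spin Ruijsenaars-Schneider (RS) system of Krichever and Zabrodin \cite{KrZ} describes $n$ particles with $d\geq2$ spin components.
Chalykh and Fairon \cite{CF} and Arutyunov and Olivucci \cite{AO} found two different Poisson brackets for it.
As an application of Theorem~\ref{Thm:1}, it is shown in \cite{F} that both lie in one pencil, as conjectured in \cite{FF}.
The order of that pencil is bounded there between $\frac12(d-1)(d-2)$ and $\frac12d(d-1)$, and its value is predicted in a remark.
We recover this application and confirm the prediction.

\begin{thmA}\label{Thm:2}
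On the standard local chart of the spin RS phase space, the brackets of Chalykh-Fairon and Arutyunov-Olivucci belong to a Poisson pencil of order exactly $\frac12(d-1)(d-2)+1$.
The spin RS system is Hamiltonian with respect to each non-degenerate member of this pencil.
\end{thmA}

\noindent\textbf{Layout.}
Section~\ref{S:Rem} collects the definitions and the result of Van den Bergh and Yamakawa.
Section~\ref{S:Pencil} contains the whole proof of Theorem~\ref{Thm:1}.
Theorem~\ref{Thm:2} is derived in Section~\ref{S:RS}.
Appendix~\ref{App} gives a short check of the known correspondence between $P$ and $\omega$.

\section{The structure of Van den Bergh and Yamakawa}\label{S:Rem}

\subsection{Notation}\label{ss:Not}

We keep the conventions of \cite{F,VdB1}.
Each arrow $a:t(a)\to h(a)$ of $Q$ has an opposite arrow $a^\ast\in\Qb$, and we put $a^{\ast\ast}=a$, $\epsilon(a)=1$, $\epsilon(a^\ast)=-1$.
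A total order $<$ on $\Qb$ is fixed, and the factors in \eqref{Eq:Phi} increase from left to right.
The matrix $\Xtt_a$ has size $n_{t(a)}\times n_{h(a)}$ and is extended by zero to an endomorphism of $\bigoplus_s\CC^{n_s}$.
The group $G$ acts by conjugation.
Note that
\begin{equation}\label{Eq:g}
g_a\Xtt_a=\Xtt_ag_{a^\ast},\qquad \Delta_{a^\ast}=\Delta_a,\qquad \Acal_{a^\ast}=-\Acal_a .
\end{equation}
We write $\partial_a$ for the matrix of vector fields $(\partial_a)_{ij}=\partial/\partial(\Xtt_a)_{ji}$, so that $\dd f=\sum_{a\in\Qb}\tr(\partial_af\,\dd\Xtt_a)$.
In a product such as $\partial_a\Xtt_a$, the entries of $\Xtt_a$ are coefficients and are not differentiated.
The maps $P^\sharp$ and $\omega^\flat$ are contractions in the first slot; for instance $(v\wedge w)^\sharp(\dd f)=v(f)w-w(f)v$.

\subsection{Quasi-Poisson and quasi-Hamiltonian geometry}

Let $(E_k)$ and $(E^k)$ be bases of $\g=\operatorname{Lie}(G)$ that are dual for the trace form.
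For $\xi\in\g$, let $\xi^L,\xi^R$ be the left- and right-invariant vector fields on $G$.
Let $\theta^L=g^{-1}\dd g$ and $\theta^R=\dd g\,g^{-1}$, and put
\[
\phi:=\tfrac1{12}\sum_{i,j,k}\tr(E^i[E^j,E^k])\,E_i\wedge E_j\wedge E_k,\qquad
\eta:=\tfrac16\tr(\theta^R\wedge\theta^R\wedge\theta^R).
\]
On a complex $G$-manifold $N$, we denote by $\xi_N$ the vector field with flow $p\mapsto e^{-s\xi}\cdot p$, and by $\phi_N$ the trivector induced by $\phi$.

\begin{definition}[\cite{AKSM,AMM,VdB2}]\label{Def:Pair}
Let $\Phi:N\to G$ be equivariant, and let $P$ and $\omega$ be a $G$-invariant bivector and a $G$-invariant $2$-form on $N$.
Consider the following conditions, for all functions $f$ on $G$, $\xi\in\g$, $p\in N$ and $v\in T_pN$:
\begin{itemize}
\item[(P1)] $[P,P]=\phi_N$;
\item[(P2)] $P^\sharp(\dd\Phi^\ast f)=\frac12\sum_k\Phi^\ast(E_k^Lf+E_k^Rf)\,(E^k)_N$;
\item[(P3)] $T_pN=\operatorname{im}P_p^\sharp+T_p(G\cdot p)$;
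\item[(H1)] $\dd\omega=\Phi^\ast\eta$;
\item[(H2)] $\omega^\flat(\xi_N)=\frac12\Phi^\ast\tr(\xi\,\theta^L+\xi\,\theta^R)$;
\item[(H3)] $\ker\omega_p\cap\ker\dd_p\Phi=0$;
\item[(C)] $P^\sharp\omega^\flat(v)=v-\frac14\xi(v)_{N,p}$, where $\xi(v):=\langle v,\Phi^\ast(\theta^L-\theta^R)\rangle\in\g$.
\end{itemize}
The bivector $P$ is called \emph{quasi-Poisson} under (P1), \emph{Hamiltonian with moment map $\Phi$} under (P2), and \emph{non-degenerate} under (P3).
The form $\omega$ is called \emph{quasi-Hamiltonian} under (H1)--(H3).
When all seven conditions hold, we call $(P,\omega)$ a \emph{corresponding pair} for $\Phi$.
\end{definition}

In a corresponding pair, each tensor determines the other \cite[Theorem~10.3]{AKSM}.

\begin{remark}\label{Rem:Nat}
The seven conditions are local and involve only $P$, $\omega$, $\Phi$ and the action.
Hence, if $\pi:N'\to N$ is a surjective equivariant local biholomorphism, then $(P,\omega)$ is a corresponding pair for $\Phi$ if and only if $(\pi^\ast P,\pi^\ast\omega)$ is one for $\Phi\circ\pi$.
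\end{remark}

Following \cite{F}, finitely many bivectors $P_j$ span a \emph{Poisson pencil} if all their linear combinations are Poisson.
They span a \emph{quasi-Poisson pencil centered at $P$} if all the bivectors $P+\sum_jc_jP_j$ are quasi-Poisson, and this pencil is \emph{Hamiltonian} if these bivectors share a moment map.
In both cases the \emph{order} is the maximum, over all points $p$, of the dimension of the span of the $P_{j,p}$.

\subsection{Multiplicative quiver varieties}

Put $D_a:=\partial_{a^\ast}\Xtt_{a^\ast}-\Xtt_a\partial_a$ and $\Phi_a:=\prod_{b<a}g_b^{\epsilon(b)}$.
With all indices running over $\Qb$, define
\begin{align}
P&:=\frac12\sum_a\epsilon(a)\tr\big[g_{a^\ast}\,\partial_a\wedge\partial_{a^\ast}\big]-\frac12\sum_{a<b}\tr\big[D_a\wedge D_b\big],\label{Eq:P}\\
\omega&:=-\frac12\sum_a\epsilon(a)\tr\big[g_a^{-1}\,\dd\Xtt_a\wedge\dd\Xtt_{a^\ast}\big]
-\frac12\sum_a\tr\big[\Phi_a^{-1}\dd\Phi_a\wedge\dd\big(g_a^{\epsilon(a)}\big)\,g_a^{-\epsilon(a)}\big].\label{Eq:om}
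\end{align}

\begin{theorem}[\cite{VdB1,VdB2,Ya}]\label{Thm:VdB}
The tensors \eqref{Eq:P} and \eqref{Eq:om} form a corresponding pair on $M$ for the map $\Phi$ of \eqref{Eq:Phi}.
\end{theorem}

For $P$, see \cite[\S6.7]{VdB1} and \cite[\S8]{VdB2}.
For $\omega$, see \cite[Proposition~3.2]{Ya}, where the opposite conventions are used.
Condition (C) is also treated in \cite{BCS} and in Appendix~\ref{App}.

Let $\qfat\in(\CC^\times)^I$, seen as a central element of $G$, and let $\theta\in\mathbb{Q}^I$ satisfy $\theta\cdot\nfat=0$.
The \emph{multiplicative quiver variety} $\Mcal_{\Qb,\qfat,\theta}$ is the good quotient by $G$ of the $\theta$-semistable part of $\Phi^{-1}(\qfat)$ \cite{CBShaw,Ya}.
By King's construction \cite{Ki}, it is glued from the affine quotients $(U\cap\Phi^{-1}(\qfat))/\!/G$, where the $U\subset M$ are $G$-stable affine open sets, namely non-vanishing loci of semi-invariants.

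\section{The pencil as a change of variables}\label{S:Pencil}

\subsection{The torus action}

The torus $\TT:=(\CC^\times)^Q$ acts on $M$ by $\Xtt_a\mapsto t_a\Xtt_a$ and $\Xtt_{a^\ast}\mapsto t_a^{-1}\Xtt_{a^\ast}$ for $a\in Q$.
The flow of $\Acal_a$ is given by $t_a=e^{-s}$.
This action commutes with $G$ and fixes every $g_a$.
It visibly preserves each $\Acal_a$ and each term of \eqref{Eq:P}.

\begin{lemma}\label{Lem:Ham}
For $a\in Q$, we have $P^\sharp(\dd\log\Delta_a)=\Acal_a$.
\end{lemma}

\begin{proof}
Let $\ell$ be a branch of $\log\Delta_a$.
It depends only on $\Xtt_a$ and $\Xtt_{a^\ast}$.
For $c\in\{a,a^\ast\}$, the formula $\dd\ell=\tr(g_c^{-1}\dd g_c)$ and \eqref{Eq:g} give
\[
\partial_c\ell=\Xtt_{c^\ast}g_c^{-1}=g_{c^\ast}^{-1}\Xtt_{c^\ast},\qquad
\partial_{c^\ast}\ell=g_c^{-1}\Xtt_c=\Xtt_cg_{c^\ast}^{-1}.
\]
Thus $D_c\ell=g_c^{-1}\Xtt_c\Xtt_{c^\ast}-\Xtt_c\Xtt_{c^\ast}g_c^{-1}=0$, and the second sum in \eqref{Eq:P} does not contribute.
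In the first sum, contracting $\tr[g_{c^\ast}\partial_c\wedge\partial_{c^\ast}]$ with $\dd\ell$ gives
$\tr(\Xtt_{c^\ast}\partial_{c^\ast})-\tr(\Xtt_c\partial_c)=\Acal_c$.
Hence $P^\sharp(\dd\ell)=\frac12(\Acal_a-\Acal_{a^\ast})=\Acal_a$.
\end{proof}

\subsection{The substitution}

To make sense of the complex powers in \eqref{Eq:Sub}, we pass to the covering
\[
\Mt:=\{(\Xtt,\ell)\in M\times\CC^Q\mid e^{\ell_a}=\Delta_a(\Xtt)\text{ for all }a\in Q\}\longrightarrow M .
\]
The groups $G$ and $\TT$ act on $\Mt$ through $\Xtt$, and we use the same letters for tensors on $M$ and for their lifts.
Fix $z\in\CC^{r_Q}$, and set
\[
u_a:=\sum_{b\in Q,\ b>a}z_{ab}\,\ell_b,\qquad u_{a^\ast}:=-u_a\qquad(a\in Q).
\]
Then \eqref{Eq:Sub} becomes the map
\[
F_z:\Mt\to\Mt,\qquad F_z(\Xtt,\ell):=\big((e^{u_a}\Xtt_a)_{a\in\Qb},\,\ell\big).
\]
It fixes all the $g_a$, hence also $\Phi$.
It is $G$-equivariant and satisfies $F_z\circ F_{z'}=F_{z+z'}$, so it is a biholomorphism with inverse $F_{-z}$.

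\begin{proposition}\label{Pr:Key}
We have $F_z^\ast\omega=\omega+\varpi_z$ and $F_z^\ast P=P+\psi_z$.
\end{proposition}

\begin{proof}
The second sum in \eqref{Eq:om} depends only on the $g_a$, so it is unchanged by $F_z$.
In the first sum,
\[
F_z^\ast(\dd\Xtt_a\wedge\dd\Xtt_{a^\ast})
=(\dd\Xtt_a+\Xtt_a\,\dd u_a)\wedge(\dd\Xtt_{a^\ast}-\Xtt_{a^\ast}\dd u_a)
=\dd\Xtt_a\wedge\dd\Xtt_{a^\ast}+\dd u_a\wedge\dd g_a .
\]
Since $\tr(g_a^{-1}\dd g_a)=\dd\log\Delta_a$, the arrows $a$ and $a^\ast$ contribute equally, and
\[
F_z^\ast\omega=\omega-\sum_{a\in Q}\dd u_a\wedge\dd\ell_a=\omega+\varpi_z .
\]

For the bivector, we must show that $F_{-z}$ pushes $P$ forward to $P+\psi_z$.
Fix $p\in\Mt$ and let $\tau:=(e^{-u_a(p)})_{a\in Q}\in\TT$, so that $F_{-z}(p)=\tau\cdot p$.
By the chain rule,
\[
\dd_pF_{-z}=\dd_p\tau\circ L,\qquad L(v):=v+\sum_{a\in Q}\langle v,\dd u_a\rangle\,\Acal_a .
\]
The linear map $L$ sends $P_p$ to the value at $p$ of
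\[
P+\sum_{a\in Q}\Acal_a\wedge P^\sharp(\dd u_a)+\frac12\sum_{a,b\in Q}P(\dd u_a,\dd u_b)\,\Acal_a\wedge\Acal_b .
\]
Lemma~\ref{Lem:Ham} gives $P^\sharp(\dd u_a)=\sum_{b>a}z_{ab}\Acal_b$.
So the first sum is $\psi_z$, and the second vanishes because the $u_b$ are $\TT$-invariant.
Finally, $\tau$ preserves $P+\psi_z$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:1}}

\emph{Parts (1) and (2).}
By Theorem~\ref{Thm:VdB}, $(P,\omega)$ is a corresponding pair for $\Phi$ on $M$.
Apply Remark~\ref{Rem:Nat} to lift it to $\Mt$, to pull it back by $F_z$, and to return to $M$.
By Proposition~\ref{Pr:Key}, the outcome is that $(P+\psi_z,\omega+\varpi_z)$ is a corresponding pair for $\Phi$ on $M$, for every $z$.

\smallskip
\emph{Part (3).}
The pencil is spanned by the $r_Q$ bivectors $\Acal_a\wedge\Acal_b$ with $a<b$ in $Q$.
If all $n_s\geq1$, choose a point with $\Xtt_a\neq0$ and $\Xtt_{a^\ast}=0$ for all $a\in Q$; it belongs to $M$.
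There the vectors $\Acal_a=-\tr(\Xtt_a\partial_a)$ are nonzero and involve disjoint sets of coordinates.
They are therefore independent, and so are their exterior products.

\smallskip
\emph{Part (4).}
This is the usual quasi-Poisson reduction \cite{AKSM,VdB1}, which we recall.
Let $U\subset M$ be a $G$-stable affine open set, and let $J\subset\CC[U]$ be the ideal of $U\cap\Phi^{-1}(\qfat)$.
Since $G$ is reductive, the quotient of this subvariety has coordinate ring $\CC[U]^G/J^G$.
The bracket defined by $P+\psi_z$ preserves $\CC[U]^G$, and it satisfies the Jacobi identity there by (P1).
If $f\in\CC[U]^G$, the derivation $\br{f,-}$ kills the entries of $\Phi-\qfat$ by (P2).
It thus preserves the ideal that they generate, and its radical $J$.
So $J^G$ is a Poisson ideal.
The resulting brackets are induced by one bivector, so they glue on $\Mcal_{\Qb,\qfat,\theta}$.
By linearity, every $z_0P+\psi_z$ induces a bracket.
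For $z_0\neq0$ it is Poisson, because $z_0P+\psi_z=z_0(P+\psi_{z/z_0})$.
The case $z_0=0$ follows, as the Jacobi identity is polynomial in $z_0$.
\qed

\medskip

The proof yields more than the statement.

\begin{corollary}\label{Cor:Z}
If $m\in\Z^{r_Q}$, then \eqref{Eq:Sub} with exponents $m$ is an algebraic $G$-automorphism of $M$.
It fixes $\Phi$ and pulls $(P+\psi_z,\omega+\varpi_z)$ back to $(P+\psi_{z+m},\omega+\varpi_{z+m})$.
In particular, $P+\psi_z$ and $P+\psi_{z+m}$ induce isomorphic Poisson structures on $\Mcal_{\Qb,\qfat,\theta}$.
\end{corollary}

\begin{proof}
For integer exponents, the factors in \eqref{Eq:Sub} are units of $\CC[M]$, so $F_{\pm m}$ descend to morphisms of $M$.
The formula for the pullback follows from $F_z\circ F_m=F_{z+m}$.
Rescaling the matrices of a representation does not change its subrepresentations, so semistability is preserved.
\end{proof}

\section{Application to the spin RS phase space}\label{S:RS}

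\subsection{Local parametrization}

Let $Q_d$ have vertices $0,\infty$, a loop $x$ at $0$, and arrows $v_1,\dots,v_d:\infty\to0$.
Order its double by $x<x^\ast<v_1<v_1^\ast<\dots<v_d^\ast$.
Take $\nfat=(n,1)$ and $\qfat=(q,q^{-n})$, and suppose first that $q$ is not a root of unity.
The phase space of \cite{CF} is the open part of $\Mcal_{\Qb_d,\qfat,0}$ where $X:=\Xtt_x$ is invertible.
Put $Z:=\Xtt_{x^\ast}+X^{-1}$, $V_\alpha:=\Xtt_{v_\alpha}$ and $W_\alpha:=\Xtt_{v_\alpha^\ast}$.
Local coordinates $(x_i,a_i^\alpha,b_i^\alpha)$, subject to $\sum_\alpha a_i^\alpha=1$, are defined in \cite[\S2]{CF} by the slice
\[
X=\operatorname{diag}(x_i),\qquad (W_\alpha)_i=a_i^\alpha,\qquad
\big(V_\alpha(\Id+W_{\alpha-1}V_{\alpha-1})\cdots(\Id+W_1V_1)Z\big)_i=b_i^\alpha .
\]
On this slice, $Z_{ij}=qx_j(x_i-qx_j)^{-1}\sum_\alpha a_i^\alpha b_j^\alpha$.
Let $\br{-,-}_0$ be the bracket induced by $P$.
By \cite[Theorem~2.2]{CF}, the spin RS system is the flow of $\br{-,h}_0$ for $h:=2(q^{-1}-1)\tr Z$.

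Arutyunov and Olivucci obtain two brackets on the same chart, which differ by reversing the spin indices.
As in \cite{F}, we consider the minus bracket $\br{-,-}_-$, with their parameter $\varkappa$ equal to $1$.
To write $\br{-,-}_0$ and $\br{-,-}_-$ together, let $e_1,\dots,e_d$ be the standard basis of $\CC^d$, and let $o$ be the skew bilinear form with $o(e_\alpha,e_\beta)=1$ for $\alpha<\beta$.
Put
\[
a_i:=(a_i^\alpha)_\alpha\in\CC^d,\qquad
c_{ij}:=\frac{x_i+x_j}{2(x_i-x_j)}\ \ (i\neq j),\qquad c_{ii}:=0,\qquad
Z^\beta_{ij}:=Z_{ij}+\sum_{\gamma<\beta}a_i^\gamma b_j^\gamma .
\]
We quote the formulas of \cite[Proposition~2.3]{CF} and \cite[(6.4)]{AO}, the latter in the component form printed in \cite[\S5.2]{F}.
Both brackets satisfy $\br{x_i,x_j}=\br{x_i,a_j^\alpha}=0$, $\br{x_i,b_j^\alpha}=\delta_{ij}x_ib_j^\alpha$, and
\begin{align*}
\br{a_i^\alpha,a_j^\beta}&=c_{ij}(a_i^\alpha-a_j^\alpha)(a_j^\beta-a_i^\beta)-\tfrac12o(e_\alpha,e_\beta)a_j^\alpha a_i^\beta\\
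&\qquad+\tfrac12o(e_\alpha,a_i)a_j^\alpha a_j^\beta-\tfrac12o(e_\beta,a_j)a_i^\alpha a_i^\beta+R_1\,a_i^\alpha a_j^\beta,\\
\br{a_i^\alpha,b_j^\beta}&=(a_i^\alpha-\delta_{\alpha\beta})Z_{ij}^\beta-c_{ij}(a_i^\alpha-a_j^\alpha)b_j^\beta-\tfrac12o(e_\alpha,a_i)a_j^\alpha b_j^\beta+R_2\,a_i^\alpha b_j^\beta,\\
\br{b_i^\alpha,b_j^\beta}&=c_{ij}(b_i^\alpha b_j^\beta+b_j^\alpha b_i^\beta)-b_i^\alpha Z_{ij}^\beta+b_j^\beta Z_{ji}^\alpha+\tfrac12o(e_\alpha,e_\beta)b_j^\alpha b_i^\beta+R_3\,b_i^\alpha b_j^\beta .
\end{align*}
They differ only through the coefficients $R_k$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 &\br{-,-}_0&\br{-,-}_-\\ \hline
R_1&\frac12\big(o(e_\alpha,a_j)+o(a_i,e_\beta)-o(e_\alpha,e_\beta)\big)&\frac12o(a_i,a_j)\\
R_2&\delta_{(\alpha<\beta)}-\sum_{\gamma<\beta}a_i^\gamma-\frac12o(e_\alpha,a_j)&\frac12\big(a_i^\beta-\delta_{\alpha\beta}-o(a_i,a_j)\big)\\
R_3&\sum_{\gamma<\beta}a_i^\gamma-\sum_{\gamma<\alpha}a_j^\gamma-\frac12o(e_\alpha,e_\beta)&\frac12\big(a_j^\alpha-a_i^\beta+o(a_i,a_j)\big)
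\end{array}
\]

\subsection{Proof of Theorem \ref{Thm:2}}

Write $\Acal_\mu:=\Acal_{v_\mu}$.
For a skew bilinear form $z$ on $\CC^d$, let $\psi_z:=\sum_{\mu<\nu}z(e_\mu,e_\nu)\Acal_\mu\wedge\Acal_\nu$.
By Theorem~\ref{Thm:1}, the brackets $z_0\br{-,-}_0+\psi_z$ form a Poisson pencil.

The flow of $\Acal_\mu$ fixes $X$ and $Z$, and it multiplies $a_i^\mu$ by $e^s$ and $b_i^\mu$ by $e^{-s}$.
To return to the slice, we act by the diagonal matrix that divides $a_i^\alpha$, and multiplies $b_i^\alpha$, by $1+(e^s-1)a_i^\mu$.
Hence
\begin{equation}\label{Eq:Aloc}
\Acal_\mu x_i=0,\qquad \Acal_\mu a_i^\alpha=(\delta_{\alpha\mu}-a_i^\mu)a_i^\alpha,\qquad \Acal_\mu b_i^\alpha=-(\delta_{\alpha\mu}-a_i^\mu)b_i^\alpha .
\end{equation}
So the $x_i$ are Casimirs of $\psi_z$, and adding $\psi_z$ to a bracket shifts $(R_1,R_2,R_3)$ by $(\Gamma_z,-\Gamma_z,\Gamma_z)$, where
\[
\Gamma_z:=z(e_\alpha-a_i,\,e_\beta-a_j).
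\]

\emph{Comparison.}
This is the subtraction indicated in \cite{F}.
If the entries of $w\in\CC^d$ sum to $1$, then $\sum_{\gamma<\beta}w^\gamma+\frac12w^\beta=\frac12+\frac12o(w,e_\beta)$.
Apply this to $w=e_\alpha,a_i,a_j$ (with $\alpha$ in place of $\beta$ for the last one).
The right column of the table minus the left column is then $(\Gamma,-\Gamma,\Gamma)$, with
\[
\Gamma=\tfrac12\big(o(e_\alpha,e_\beta)-o(e_\alpha,a_j)-o(a_i,e_\beta)+o(a_i,a_j)\big)=\Gamma_{o/2}.
\]
Thus $\br{-,-}_-=\br{-,-}_0+\psi_{o/2}$.

\emph{Order.}
By \eqref{Eq:Aloc}, we have $\sum_\mu\Acal_\mu=0$.
At a point where all $a_1^\alpha\neq0$ this is the only relation, since $\sum_\mu k_\mu\Acal_\mu a_1^\alpha=0$ forces $k_\alpha=\sum_\mu k_\mu a_1^\mu$ for every $\alpha$.
So the $\psi_z$ span a space of dimension at most $\binom{d-1}{2}$ at each point, with equality generically.
Where $x_1b_1^1\neq0$, the bracket $\br{-,-}_0$ is not in this span, because $\br{x_1,b_1^1}_0\neq0$.
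The order is therefore $\binom{d-1}{2}+1$.

\emph{Dynamics.}
A non-degenerate member of the pencil has $z_0\neq0$, since the $x_i$ are Casimirs of $\psi_z$.
As $\Acal_\mu h=0$, the Hamiltonian vector field of $h/z_0$ for $z_0\br{-,-}_0+\psi_z$ is $\br{-,h}_0$.

All the identities used are rational in $q$ and in the coordinates, and the count of the order does not involve $q$.
The conclusions therefore hold on the chart for every $q\neq0,1$.
\qed

\begin{remark}
By Proposition~\ref{Pr:Key}, the bracket of Arutyunov-Olivucci is locally the pullback of the bracket of Chalykh-Fairon under
\[
V_\alpha\mapsto V_\alpha\prod_{\beta>\alpha}(1+V_\beta W_\beta)^{1/2},\qquad
W_\alpha\mapsto W_\alpha\prod_{\beta>\alpha}(1+V_\beta W_\beta)^{-1/2},
\]
with $X$ and $Z$, hence also $h$, left fixed.
\end{remark}

\appendix

\section{The correspondence at the center of the pencil}\label{App}

We check condition (C) in Theorem~\ref{Thm:VdB}; compare \cite{BCS} and \cite[Appendix~A]{F}.
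The tensors $P$ and $\omega$ are constructed by fusion from one-arrow quivers \cite{VdB1,Ya}, and fusion preserves (C) \cite[Proposition~10.7]{AKSM}.
So we may assume that $Q$ is a single arrow $a:1\to2$, in which case the second sums in \eqref{Eq:P} and \eqref{Eq:om} vanish.
Write $A=\Xtt_a$, $B=\Xtt_{a^\ast}$, $g=\Id+AB$ and $k=\Id+BA$, so that $\Phi=(g,k^{-1})$.

For a tangent vector $v=(\dot A,0)$ and a matrix $C$, we have
\[
\omega^\flat(v)=-\tfrac12\tr\big[(g^{-1}\dot A+\dot Ak^{-1})\,\dd B\big],\qquad
P^\sharp\big(\tr[C\,\dd B]\big)=-\tfrac12(gC+Ck,\,0).
\]
Hence $P^\sharp\omega^\flat(v)=\frac14(2\dot A+g\dot Ak^{-1}+g^{-1}\dot Ak,\,0)$.
The element $\xi(v)$ has components $\xi_1=[g^{-1},\dot AB]$ and $\xi_2=[k^{-1},B\dot A]$.
Using $gA=Ak$ and $Bg=kB$, we find
\[
\xi(v)_M=(A\xi_2-\xi_1A,\;B\xi_1-\xi_2B)=(2\dot A-g\dot Ak^{-1}-g^{-1}\dot Ak,\;0),
\]
which proves (C) for $v$.
Exchanging $A$ and $B$ replaces $(P,\omega,\Phi)$ by $(-P,-\omega,\Phi^{-1})$.
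This changes neither side of (C), so the vectors $(0,\dot B)$ are covered as well.

\end{document}
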